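\documentclass[onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Stronger Bounds on the Field Size of LRCs, and \\ Cyclic MR Codes with Any Number of Global Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
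Cai and Schwartz showed that an optimal locally repairable code (LRC) with $(r,\delta)$-locality and dimension $k$ divisible by $r$ needs a field of size $\Omega(k^{1/\lceil r/2\rceil})$. We raise the exponent to $1/\log_2 r$ in characteristic two, and to $\Omega(1/\log r)$ in every fixed characteristic. Over arbitrary fields we obtain the exponent $2/r$ for both parities of $r$, with a factor that is linear in $\delta$. In particular, for every $r\geq 3$ their bound is not tight when $k$ is large. We also construct cyclic maximally recoverable (MR) codes with three or more global parities whenever $r+\delta-1$ is prime, and show that for $\delta=2$ primality is necessary if the number of global parities is to be arbitrary.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{istributed} storage systems spend much of their bandwidth on rebuilding failed disks. Locally repairable codes (LRCs)~\cite{GHSY} reduce this cost by making each symbol a function of at most $r$ others. Under $(r,\delta)$-locality~\cite{PKLK}, each symbol lies in a small set of coordinates inside which $\delta-1$ erasures can be corrected. An LRC is called optimal if its distance meets a Singleton-type bound. Optimal LRCs of length about the field size $q$ were constructed in~\cite{TB}, and one would like to know how much longer they can be. Equivalently, one asks how small $q$ can be for a given dimension.

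For $\delta=2$, length bounds were proved in~\cite{GXY,LWXY}. Sphere-packing bounds for general $\delta$ were given in~\cite{CMST}, and recently, without divisibility assumptions, in~\cite{ZC}. These bounds weaken as $\delta$ grows. For $r\mid k$, Cai and Schwartz~\cite{CS} proved that $k=O(q^{\lceil r/2\rceil})$ for every $\delta$, and showed that their bound is attained for $r=2$. Bounds of order $q^{3/2}$ are known in two cases governed by the projective plane: $r=2$ with distance $2\delta+2$~\cite{CFC}, and $(r,\delta)=(3,2)$ with distance $6$~\cite{FCXF}. In the latter case, codes of super-linear length are due to Ihringer and Zhou (see the account in~\cite{FZ}).

Maximally recoverable (MR) codes, also called partial MDS codes~\cite{BHH}, correct every erasure pattern that their repair sets allow. Constructions for any number $h$ of global parities appear in~\cite{MK,GG}. Cyclic optimal LRCs are studied in~\cite{TBGC,FZ}, and cyclic MR codes with $h=2$ were constructed in~\cite{CS}. That paper ends with two questions: whether its bound is tight or can be improved for $r\geq3$, and whether cyclic MR codes with $h\geq 3$ can be found.

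We answer both questions. Our main result, Theorem~\ref{th:main}, concerns optimal LRCs with $r\mid k$, $k>r$, and distance greater than $\delta$. It gives
\[
q>k^{1/\log_2 r}\quad\text{for even $q$},\qquad\text{and}\qquad
q\geq\frac{r+\delta-1}{r}\Big(\frac kr+1\Big)^{2/r}\quad\text{for all $q$},
\]
together with a version of the first bound in every characteristic. Thus, in fixed characteristic, the exponent of $q$ in the length bound drops from linear to logarithmic in $r$. We also prove a bound for $r\nmid k$, and show that the logarithmic exponent fails in that generality. We do not have matching constructions for $r\geq3$. For the second question, we construct cyclic MR codes over fields of polynomial size for every $h\geq3$ when $r+\delta-1$ is prime, and we prove a non-existence result for composite $r+1$ when $\delta=2$.

Section~\ref{sec:pre} fixes the notation and recalls known results. The bounds are proved in Section~\ref{sec:bound}, and cyclic MR codes are treated in Section~\ref{sec:cyc}. Section~\ref{sec:con} lists what remains open.

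\section{Preliminaries}\label{sec:pre}

We write $[n]=\{0,\dots,n-1\}$. All codes are linear. For an $[n,k,d]_q$ code $\cC$ and $S\subseteq[n]$, let $\cC|_S$ be the projection of $\cC$ onto $S$, and let $\rank(S)=\dim\cC|_S$. We use the classical fact that an MDS code of dimension at least $2$ has $d\leq q$~\cite[Ch.~11]{MS}. Throughout, $r,\delta\geq2$ and
\[ a=r+\delta-1.\]

\subsection{Locally Repairable Codes}

\begin{definition}[\cite{PKLK}]
A \emph{repair set} of $\cC$ is a non-empty set $S\subseteq[n]$ such that $|S|\leq a$ and $\cC|_S$ has distance at least $\delta$. The code is an \emph{$(r,\delta)$-LRC} if its repair sets cover $[n]$.
\end{definition}

Every $(r,\delta)$-LRC satisfies~\cite{PKLK}
\begin{equation}\label{eq:singleton}
d\leq n-k+1-(\lceil k/r\rceil-1)(\delta-1),
\end{equation}
and it is \emph{optimal} if equality holds. We call it \emph{partitioned} if $[n]$ is a disjoint union of repair sets $S_0,\dots,S_{m-1}$ such that each $\cC_i=\cC|_{S_i}$ is an $[a,r,\delta]_q$ MDS code. The following is the bound we improve.

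\begin{theorem}[\cite{CS}]\label{th:CS}
Consider an optimal $(r,\delta)$-LRC over $\F_q$ with $n=ma$, $k=ur$, and $u\geq2$. If $r$ is even and $m\geq u+1$, then $(u+1)\lfloor 2a/r\rfloor\leq q^{r/2}+1$. If $r$ is odd and $m\geq u+2$, then $u\leq q^{(r+1)/2}$.
\end{theorem}

The next fact is known. We include its short proof to make clear that $a\mid n$ need not be assumed.

\begin{lemma}[\cite{SDYL}]\label{lem:part}
An optimal $(r,\delta)$-LRC with $k=ur$ and $u\geq2$ is partitioned.
\end{lemma}

\begin{IEEEproof}
The function $\nu(T)=|T|-\rank(T)$ is non-decreasing. A set $T$ of rank less than $k$ extends to a set of rank $k-1$, on which some non-zero codeword vanishes. Hence $d\leq n-k+1-\nu(T)$, that is, $\nu(T)\leq(u-1)(\delta-1)$.

If $\rank(T)<k$, then some repair set raises the rank of $T$. For any such repair set $S$, some codeword vanishes on $T$ but not on $S$, so $|S\setminus T|\geq\delta$. Any $\delta-1$ coordinates of $S$ are determined by the others. Thus, adding $S$ raises the rank by at most $r$, and raises $\nu$ by at least $\delta-1$. Adding $u-1-j$ repair sets in this way shows that, for $j=0,1$,
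\[ \rank(T)<(j+1)r\quad\Longrightarrow\quad \nu(T)\leq j(\delta-1).\]
By the case $j=0$, no coordinate is identically zero. So every repair set $S$ has $\nu(S)\geq\delta-1$, and then $\rank(S)\geq r$. This forces $\cC|_S$ to be an $[a,r,\delta]_q$ code. If two distinct repair sets $S,S'$ met, we would have $\rank(S\cup S')<2r$. We would also have $\nu(S\cup S')>\nu(S)=\delta-1$, whether or not $S'$ raises the rank of $S$. This contradicts the case $j=1$.
\end{IEEEproof}

When $r\nmid k$, an optimal LRC is still partitioned provided that $a\mid n$ and $k\geq 2r^2$~\cite{CMST}.

\subsection{Maximally Recoverable Codes}

\begin{definition}
A partitioned $(r,\delta)$-LRC over $\F_q$ with $n=ma$ and $k=mr-h$ is an \emph{$(n,r,h,\delta,q)$-MR code} if deleting any $\delta-1$ coordinates from each $S_i$ leaves an MDS code.
\end{definition}

A \emph{pattern} is a union of sets $T_i\subseteq S_i$ with $|T_i|=\delta-1+h_i$, where $h_i\geq0$ and $\sum_i h_i=h$. Suppose that $\cC$ is cut out of a direct sum of $m$ codes with parameters $[a,r,\delta]_q$ by $h\leq(m-1)r$ further checks. Then
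\begin{equation}\label{eq:crit}
\text{$\cC$ is an $(n,r,h,\delta,q)$-MR code}\iff\text{no pattern contains the support of a non-zero codeword.}
\end{equation}
Indeed, each deletion leaves a code of length $mr$ and dimension at least $mr-h\geq r$, and the right-hand side says that all these codes have distance greater than $h$.

Section~\ref{sec:cyc} uses three known results. The first is the defining property of linearized Reed--Solomon codes.

\begin{lemma}[\cite{MP,MK}]\label{lem:lrs}
Let $y_i\in\F_{q_0^r}^*$ have distinct norms over $\F_{q_0}$. For each $i$, let $\gamma_{i,1},\dots,\gamma_{i,h_i}\in\F_{q_0^r}$ be linearly independent over $\F_{q_0}$, and let $h=\sum_i h_i$. Then the matrix with entry $y_i^{(q_0^j-1)/(q_0-1)}\gamma_{i,s}^{q_0^j}$ in row $j\in[h]$ and column $(i,s)$ is invertible.
\end{lemma}

\begin{lemma}[Chebotar\"ev, see~\cite{SL}]\label{lem:cheb}
If $\beta\in\mathbb{C}$ is a root of unity of prime order $a$, then every minor of $(\beta^{bx})_{b,x\in\Z_a}$ is non-zero.
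\end{lemma}

\begin{lemma}[Bombieri--Vinogradov, see~{\cite[Ch.~28]{Dav}}]\label{lem:bv}
Let $\vartheta(X;n)$ be the sum of $\log q$ over the primes $q\leq X$ with $q\equiv1\pmod n$. Then
$\sum_{n\leq X^{2/5}}|\vartheta(X;n)-X/\varphi(n)|=O(X/\log^2X)$.
\end{lemma}

\section{Stronger Bounds on Optimal LRCs}\label{sec:bound}

We first translate optimality into a condition on pairs of repair sets. We then use this condition in two ways: by counting vectors, and by counting polynomials. The main theorem combines the two.

In the next three lemmas, $\cC$ is a partitioned optimal $(r,\delta)$-LRC with $m$ repair sets, and
\[ k=ur-v,\qquad 0\leq v<r,\qquad f=r-v,\qquad M=u+1\leq m.\]
Equality in~\eqref{eq:singleton} reads
\begin{equation}\label{eq:d}
d=(m-u)a+v+\delta.
\end{equation}
As in~\cite{CMST,CS}, we delete whole repair sets until only $S_0,\dots,S_{M-1}$ remain. The resulting code $\cC'$ has dimension $k$ and distance at least $a+v+\delta=2a-f+1$. Let
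\[ E=\Big(\bigoplus_{i\in[M]}\cC_i\Big)\Big/\cC',\qquad \dim E=r+v.\]
The natural maps $\sigma_i:\cC_i\to E$ are injective, because the distance of $\cC'$ exceeds $a$. For $J\subseteq S_i$ with $|J|\leq r$, let $U_{i,J}$ be the image under $\sigma_i$ of the words of $\cC_i$ that vanish on $J$. Its dimension is $r-|J|$.

\begin{lemma}\label{lem:pairs}
If $i\neq j$, $J\subseteq S_i$, $J'\subseteq S_j$, and $|J|+|J'|=f$, then $E=U_{i,J}\oplus U_{j,J'}$.
\end{lemma}

\begin{IEEEproof}
A non-zero vector in both spaces would give a non-zero word of $\cC'$ of weight at most $2a-f$. So the sum is direct, and its dimension is $2r-f=r+v$.
\end{IEEEproof}

For even $r$, the proof in~\cite{CS} packs subspaces that come from disjoint subsets of a repair set. We use all subsets. For odd $f$ we add a second-moment step in the manner of the Johnson bound, which was used in the planar cases in~\cite{CFC,FCXF}.

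\begin{lemma}\label{lem:pack}
Let $\ell=\lfloor f/2\rfloor$ and $V=q^v\sum_{j=0}^{\ell}\binom aj(q-1)^j-1$. Then
\begin{equation}\label{eq:even}
MV\leq q^{r+v}-1.
\end{equation}
If $f$ is odd, then also
\begin{equation}\label{eq:odd}
MV\leq fq^{r+v-1}+\frac{q^{r+2v}(q-1)^\ell}{M\binom{a}{\ell+1}}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The dual map $\sigma_i^*:E^*\to\cC_i^*$ is onto, with a kernel of dimension $v$. The annihilator $U_{i,J}^\perp$ is the preimage of the span of the coordinate functionals indexed by $J$. Let $W_{i,J}\subseteq U_{i,J}^\perp$ be the preimage of those combinations whose $|J|$ coefficients are all non-zero. Then $|W_{i,J}|=q^v(q-1)^{|J|}$, and $0\notin W_{i,J}$ unless $J=\emptyset$. We claim that for $(i,J)\neq(j,J')$:
\begin{enumerate}
\item if $|J|+|J'|\leq f$, then $W_{i,J}\cap W_{j,J'}\subseteq\{0\}$;
\item if $f$ is odd and $|J|=|J'|=\ell+1$, then $|W_{i,J}\cap W_{j,J'}|\leq q-1$.
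\end{enumerate}

Suppose first that $i\neq j$. In the first case, Lemma~\ref{lem:pairs} applied to a superset of $J$ gives $U_{i,J}^\perp\cap U_{j,J'}^\perp=\{0\}$. In the second case, removing one element from $J$ shows that this intersection has dimension at most $1$.

Now suppose that $i=j$. Since $J\neq J'$, a common element gives a non-trivial relation among the coordinate functionals indexed by $J\cup J'$. As $\cC_i$ is MDS, $|J\cup J'|\geq r+1$. So we are in the second case with $v=0$. The two annihilators then span $E^*$ and their dimensions add up to $r+1$, so they meet in dimension $1$. This proves the claim.

The sets $W_{i,J}\setminus\{0\}$ with $|J|\leq\ell$ are therefore disjoint. Together they contain $MV$ vectors, which proves~\eqref{eq:even}.

Let $f$ be odd, and put $w=q^v(q-1)^\ell$ and $L=M\binom a{\ell+1}$. There are $L$ sets $W_{i,J}$ with $|J|=\ell+1$. Each has size $(q-1)w$ and avoids the $MV$ vectors counted above. By the Cauchy--Schwarz inequality, their union has size at least
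\[ \frac{(L(q-1)w)^2}{L(q-1)w+L^2(q-1)}=\frac{(q-1)w^2}{1+w/L}\geq(q-1)w^2\Big(1-\frac wL\Big).\]
Since $r+v=f+2v$, the number $(q-1)w^2=q^{2v}(q-1)^f$ lies between $q^{r+v}-fq^{r+v-1}$ and $q^{r+v}$. Comparing with $|E^*|=q^{r+v}$ gives $MV\leq fq^{r+v-1}+q^{r+v}w/L$, which is~\eqref{eq:odd}.
\end{IEEEproof}

The second argument depends on the characteristic. For a prime $p$, define
\[ \theta=\theta(p,r)=\log_p\binom{p+r-2}{p-1}.\]
Thus $\theta(2,r)=\log_2r$, and $\theta(p,r)\leq(p-1)\log_pr$ in general. Inequality~\eqref{eq:rank} below follows the $p$-rank argument that Blokhuis and Moorhouse~\cite{BM} applied to ovoids. To gain the dependence on $\delta$ in~\eqref{eq:rank2}, we combine it with interpolation by products of linear forms, as in Chung and Yao~\cite{CY}.

\begin{lemma}\label{lem:rank}
Let $v=0$ and $q=p^e$. Then
\begin{equation}\label{eq:rank}
M(a-1)\leq q^\theta,
\end{equation}
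and for every integer $0\leq t\leq e$,
\begin{equation}\label{eq:rank2}
u\binom{a}{r-1}\leq\binom{a+p^t-1}{r-1}\Big(\frac q{p^t}\Big)^{\theta}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Now $E\cong\F_q^r$ and every $\sigma_i$ is bijective. For $x\in S_i$, let $\lambda_x$ be the linear form on $E$ that sends $z$ to the $x$th coordinate of $\sigma_i^{-1}(z)$. Any $r$ forms taken from at most two repair sets have no common non-zero root. For one repair set this is the MDS property, and for two it is Lemma~\ref{lem:pairs}. For each $J\subseteq S_i$ with $|J|=r-1$, fix a non-zero $z_J\in U_{i,J}$. Then for every $x\in S_0\cup\dots\cup S_{M-1}$,
\begin{equation}\label{eq:inc}
\lambda_x(z_J)^{q-1}=\begin{cases}0&x\in J,\\ 1&x\notin J.\end{cases}
\end{equation}

We work with polynomials in the $r$ coordinates of $E$. Let $\cP_j$ be the space of homogeneous polynomials of degree $j$. Let $\cF_t$ be the span of the products $\prod_{s=t}^{e-1}g_s^{p^s}$, where each $g_s$ is a monomial of degree $p-1$. There are $p^\theta$ such monomials, so $\dim\cF_t\leq(q/p^t)^\theta$. Raising to the power $p^s$ is additive. Hence, for every linear form $\lambda$,
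\begin{equation}\label{eq:frob}
\lambda^{q-p^t}=\prod_{s=t}^{e-1}(\lambda^{p-1})^{p^s}\in\cF_t.
\end{equation}

By~\eqref{eq:frob} with $t=0$, the matrix~\eqref{eq:inc}, with rows $x$ and columns $J$, has rank at most $q^\theta$. Given distinct $x,x'\in S_i$, choose $J$ containing $x$ but not $x'$, and let $J'$ be obtained by replacing $x$ with $x'$. The columns $J$ and $J'$ differ by the difference of the unit vectors at $x$ and $x'$. So the rank is at least $M(a-1)$, proving~\eqref{eq:rank}.

Next, for each $J\subseteq S_i$ with $|J|=r-1$, choose $x_J\in J$ and put
\[ F_J=\big(1-\lambda_{x_J}^{q-1}\big)\prod_{x\in S_i\setminus J}\lambda_x.\]
By~\eqref{eq:inc}, $F_J(z_J)\neq0$. If $J'$ lies in another repair set, the first factor vanishes at $z_{J'}$. If $J'\subseteq S_i$ and $J'\neq J$, then $J'$ meets $S_i\setminus J$, and the product vanishes at $z_{J'}$. So the $M\binom a{r-1}$ polynomials $F_J$ are linearly independent. Since $|S_i\setminus J|=\delta$ and $\lambda^{q-1}=\lambda^{p^t-1}\lambda^{q-p^t}$, they all lie in the span of $\cP_\delta$ and $\cP_{\delta+p^t-1}\cdot\cF_t$. Finally, $\dim\cP_\delta=\binom a{r-1}$ and $\dim\cP_{\delta+p^t-1}=\binom{a+p^t-1}{r-1}$, which gives~\eqref{eq:rank2}.
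\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\cC$ be an optimal $[n,k,d]_q$ $(r,\delta)$-LRC with $k=ur$, $u\geq2$, and $d>\delta$. Let $p$ be the characteristic of $\F_q$, and let $\theta=\log_p\binom{p+r-2}{p-1}$. Then
\begin{equation}\label{eq:main1}
q>\max\Big\{k^{1/\theta},\ \frac{r+\delta-1}{pr}\Big(\frac{k}{3r}\Big)^{1/\theta}\Big\}
\end{equation}
and
\begin{equation}\label{eq:main2}
q\geq\frac{r+\delta-1}{r}\Big(\frac kr+1\Big)^{2/r}.
\end{equation}
Moreover, $n<\frac32q^\theta+q$.
\end{theorem}

\begin{IEEEproof}
The code is partitioned by Lemma~\ref{lem:part}, and $m\geq u+1$ by~\eqref{eq:d}. So the preceding lemmas apply with $v=0$. The codewords that vanish on $u-1$ repair sets form a code of dimension at least $r$ on the remaining $(m-u+1)a=d+r-1$ coordinates. By the Singleton bound, it is an MDS code of dimension $r$ and distance $d$. Hence
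\begin{equation}\label{eq:q}
q\geq d\geq a+\delta.
\end{equation}

By~\eqref{eq:rank}, $k<M(a-1)\leq q^\theta$. Since $a\geq3$, also $n=ua+d-\delta<\frac32q^\theta+q$. Next, choose $t\geq0$ with $p^t\leq a/r<p^{t+1}$. Then $p^t<q$ by~\eqref{eq:q}, and $p^t-1\leq(\delta-1)/r$. Therefore
\[ \binom{a+p^t-1}{r-1}\Big/\binom a{r-1}\leq\Big(1+\frac{p^t-1}{\delta+1}\Big)^{r-1}\leq\Big(1+\frac1r\Big)^{r-1}<3.\]
Now~\eqref{eq:rank2} gives $q>p^t(u/3)^{1/\theta}$, which completes the proof of~\eqref{eq:main1}.

Inequality~\eqref{eq:main2} says that $M\leq X$, where $X=(rq/a)^{r/2}$. We use $V\geq\binom a\ell(q-1)^\ell$ and $\binom aj\geq(a/j)^j$. If $r=2\ell$, then~\eqref{eq:even} gives
\[ M\leq\Big(\frac{\ell q^2}{a(q-1)}\Big)^\ell\leq X.\]
Let $r=2\ell+1$. By~\eqref{eq:q} we have $q/(q-1)\leq r/(2\ell)$. Also $\ell^\ell(\ell+1)^{\ell+1}\leq(r/2)^r(1+1/r)\leq r^r/6$. So~\eqref{eq:odd} gives
\[ M\leq r\Big(\frac{\ell q^2}{a(q-1)}\Big)^\ell+\frac{\ell^\ell(\ell+1)^{\ell+1}q^r}{Ma^r}\leq 2^{-\ell}\sqrt{\frac{ra}{q}}\,X+\frac{X^2}{6M}.\]
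Again by~\eqref{eq:q}, $a/q<1$, and $a/q\leq2/3$ when $r=3$. Hence $2^{-\ell}\sqrt{ra/q}<3/4$ in all cases. If $M>X$, the right-hand side is less than $(3/4+1/6)X<X$, a contradiction.
\end{IEEEproof}

The hypothesis $d>\delta$ cannot be removed, since a direct sum of any number of $[a,r,\delta]_q$ codes is optimal. In characteristic two we obtain, in addition, a bound that involves neither $r$ nor $\delta$.

\begin{corollary}
In the setting of Theorem~\ref{th:main}, if $q$ is even then $q>k^{1/\log_2r}$ and $q>2^{\sqrt{\log_2k}}$.
\end{corollary}

\begin{IEEEproof}
By~\eqref{eq:main1} and~\eqref{eq:q}, $\log_2k<\log_2r\cdot\log_2q<(\log_2q)^2$.
\end{IEEEproof}

Lemma~\ref{lem:pack} also yields a better constant for large $k$, and it does not need $r\mid k$.

\begin{theorem}\label{th:gen}
Fix $r$, $\delta$, and $0\leq v<r$, and let $f=r-v$. A partitioned optimal $(r,\delta)$-LRC of dimension $k=ur-v$ with more than $u$ repair sets satisfies, as $u\to\infty$,
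\[ q\geq(1-o(1))\left(u^2\binom a{\lfloor f/2\rfloor}\binom a{\lceil f/2\rceil}\right)^{1/(r+v)}.\]
\end{theorem}

\begin{IEEEproof}
We have $v+\ell\geq1$, so $V\geq1$, and $q\to\infty$ by~\eqref{eq:even}. Hence $V=(1+o(1))\binom a\ell q^{v+\ell}$. If $f$ is even, then $r+v=2(v+\ell)$, and~\eqref{eq:even} gives the claim. If $f$ is odd, then $r+v=2(v+\ell)+1$, and~\eqref{eq:odd} becomes
\[ M^2\binom a\ell\binom a{\ell+1}\leq(1+o(1))q^{r+v}+O\big(Mq^{(r+v-1)/2}\big).\]
So $M=O(q^{(r+v)/2})$, the last term is $o(q^{r+v})$, and the claim follows.
\end{IEEEproof}

\begin{remark}
For even $r$ and $v=0$ we have $V\geq\lfloor 2a/r\rfloor(q^{r/2}-1)$, so~\eqref{eq:even} implies the first part of Theorem~\ref{th:CS}. Asymptotically, it replaces $\lfloor2a/r\rfloor$ by $\binom a{r/2}$, which is larger when $r\geq4$. For odd $r$ the exponent improves, and the case $m=u+1$ is now covered. Thus, for any fixed $r\geq3$ and $\delta$, Theorem~\ref{th:CS} is not tight once $k$ is large. In characteristics $2$ and $3$ we have $\theta<r/2$ for every $r\geq5$. The table lists the exponent $\eta$ in $k=O(q^\eta)$, rounded up.
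\begin{center}
\begin{tabular}{l|ccccccc}
$r$&3&4&5&8&15&16&64\\ \hline
Theorem~\ref{th:CS}&2&2&3&4&8&8&32\\
Theorem~\ref{th:main}, all $q$&1.5&2&2.5&4&7.5&8&32\\
Theorem~\ref{th:main}, even $q$&1.5&2&2.33&3&3.91&4&6
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
Let $r\mid k$, $s=m-u$, and $t=\lfloor(d-1)/\delta\rfloor$. The sphere-packing bound of~\cite{CMST} has exponent $sr/\lfloor t/2\rfloor-1$, and that of~\cite{ZC} has exponent $sa/\lfloor t/2\rfloor-1$. Since $t\leq s+\lceil sr/\delta\rceil$, both are at least $\min\{r,\delta\}-1$ for every $s$. Our exponent $\min\{r/2,\theta\}$ is therefore smaller whenever $\min\{r,\delta\}>1+\min\{r/2,\theta\}$. For fixed $\delta$ and large $r$, the sphere-packing bounds remain the stronger ones.
\end{remark}

We close this section by showing that~\eqref{eq:main1} needs the hypothesis $r\mid k$. The construction extends the sunflower construction given for $r=2$ in~\cite{CFC}.

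\begin{proposition}\label{prop:sun}
If $\delta\geq2r-2$ and $q\geq a$, there is a partitioned optimal $(r,\delta)$-LRC over $\F_q$ with $u+1$ repair sets and dimension $ur-(r-1)$, where $u=q^{r-1}$.
\end{proposition}

\begin{IEEEproof}
Let $\cD$ be an $[a,r,\delta]_q$ Reed--Solomon code containing the all-one word. Let $L_0,\dots,L_u$ be the one-dimensional $\F_{q^{r-1}}$-subspaces of $\F_{q^{r-1}}^2$. Choose $\F_q$-linear bijections $\sigma_i:\cD\to\F_q\oplus L_i$ that send the all-one word to $(1,0)$, and let
\[ \cC=\Big\{(c_0,\dots,c_u)\in\cD^{u+1}:\ \sum_i\sigma_i(c_i)=0\Big\}.\]
Any two of the images span $\F_q\oplus\F_{q^{r-1}}^2$. So $\cC$ is partitioned and has dimension $(u+1)r-(2r-1)$. No non-zero codeword is supported on one repair set. A non-zero codeword supported on two repair sets is a non-zero constant on each, so it has weight $2a$. Every other non-zero codeword has weight at least $3\delta\geq2a$. The right-hand side of~\eqref{eq:singleton} equals $2a$, so $\cC$ is optimal.
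\end{IEEEproof}

For these parameters, Theorem~\ref{th:gen} gives $u=O(q^{r-1/2})$. Its exponent is thus within $1/2$ of the truth, for every $r$ and in every characteristic.

\section{Cyclic Maximally Recoverable Codes}\label{sec:cyc}

This section has two parts. We first give a root set that produces cyclic MR codes when $a$ is prime. We then show that composite $a$ is a real obstruction.

\subsection{A Construction}

As in~\cite{TBGC,CS}, cosets of roots provide the locality. The new ingredient is the choice of the remaining $h$ roots.

\begin{construction}\label{con}
Let $a$ be prime, $\gcd(m,a)=1$, $n=ma$, and $1\leq h\leq(m-1)r$. Let $\beta,\omega\in\F_q$ have orders $a$ and $m$. Choose a set $B=\{b_0,\dots,b_{r-1}\}$ of $r$ residues modulo $a$, and put $b_{j+r}=b_j$. Let $\cC$ be the cyclic code of length $n$ over $\F_q$ with roots
\[ \{\beta^b\omega^j:\ b\in\Z_a\setminus B,\ j\in[m]\}\cup\{\beta^{b_j}\omega^j:\ j\in[h]\}.\]
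\end{construction}

Index the coordinates by $(i,x)\in\Z_m\times\Z_a\cong\Z_n$, let $S_i=\{i\}\times\Z_a$, and put $\widehat c_i(b)=\sum_xc_{i,x}\beta^{bx}$. The root $\beta^b\omega^j$ imposes the check $\sum_i\omega^{ij}\widehat c_i(b)=0$. So the first family of roots says that the restriction of $c$ to each $S_i$ lies in the code $\cD$ defined by $\widehat c_i(b)=0$ for all $b\notin B$. The second family gives the global checks
\begin{equation}\label{eq:global}
\sum_{i\in\Z_m}\omega^{ij}\,\widehat c_i(b_j)=0,\qquad j\in[h].
\end{equation}

For $\delta=2$ we can make~\eqref{eq:global} the checks of a linearized Reed--Solomon code. Such codes underlie the MR codes of~\cite{MK,GG}.

\begin{theorem}\label{th:cyc2}
Let $\delta=2$, and let $a=r+1$ be prime. Let the prime power $q_0$ be a primitive root modulo $a$, and let $m\mid q_0-1$ with $\gcd(m,r)=1$. Take $q=q_0^r$ and $b_j=q_0^j\bmod a$. Then Construction~\ref{con} gives a cyclic $(ma,r,h,2,q)$-MR code for every $1\leq h\leq(m-1)r$.
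\end{theorem}

\begin{IEEEproof}
We have $\gcd(m,a)=1$ because $a\nmid q_0-1$. Also $\omega\in\F_{q_0}$, and $\beta\in\F_q$ has minimal polynomial $1+X+\dots+X^r$ over $\F_{q_0}$. Since $B=\Z_a\setminus\{0\}$, the code $\cD$ consists of the words with sum zero.

Fix a pattern, with $T_i=\{i\}\times\{x_{i,0},\dots,x_{i,h_i}\}$. The words of $\cD$ supported on $T_i$ have a basis whose $s$th member is $1$ at $x_{i,s}$, $-1$ at $x_{i,0}$, and zero elsewhere. On this word, the $j$th check in~\eqref{eq:global} takes the value $\omega^{ij}\gamma_{i,s}^{q_0^j}$, where $\gamma_{i,s}=\beta^{x_{i,s}}-\beta^{x_{i,0}}$.

An $\F_{q_0}$-linear relation among $1,\beta,\dots,\beta^r$ has all its coefficients equal. If they also sum to zero then they vanish, since $a\neq0$ in $\F_{q_0}$. Hence $\gamma_{i,1},\dots,\gamma_{i,h_i}$ are independent over $\F_{q_0}$. The elements $y_i=\omega^i$ lie in $\F_{q_0}$, so $y_i^{(q_0^j-1)/(q_0-1)}=\omega^{ij}$. Their norms $\omega^{ir}$ are distinct, as $\gcd(m,r)=1$. By Lemma~\ref{lem:lrs}, the pattern supports no non-zero codeword, and~\eqref{eq:crit} applies.
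\end{IEEEproof}

\begin{example}
Taking $r=4$, $q_0=8$, and $m=7$ gives a cyclic $(35,4,h,2,2^{12})$-MR code for each $1\leq h\leq24$. For any odd prime $a=r+1$, Dirichlet's theorem provides infinitely many primes $q_0\equiv-1\pmod{2r}$ that are primitive roots modulo $a$. For these we may take $m=(q_0-1)/2$, so that $q=(2m+1)^r$ for all $h$.
\end{example}

For general $\delta$, we prove maximal recoverability over the complex numbers and then reduce modulo a suitable prime.

\begin{theorem}\label{th:cyc}
Let $a=r+\delta-1$ be prime and let $h\geq3$. There is a constant $C=C(r,\delta,h)$ with the following property. For all primes $m$ outside a set of relative density zero, Construction~\ref{con} gives a cyclic $(ma,r,h,\delta,q)$-MR code for some prime $q\leq Cm^h$ and some choice of $\beta$ and $\omega$.
\end{theorem}

\begin{IEEEproof}
Fix any $B$. All constants below depend only on $r$, $\delta$, and $h$. Let $m>\max\{a,(2h^2)^h\}$ be prime, and for now let $\beta$ and $\omega$ be complex roots of unity of orders $a$ and $m$.

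Fix a pattern, and let $I=\{i:h_i>0\}$, so $|I|\leq h$. Restrict the local checks of the sets $S_i$, $i\in I$, and the checks~\eqref{eq:global}, to $\bigcup_{i\in I}T_i$. This gives a square matrix, whose determinant we call $\Delta$. We first show that $\Delta\neq0$. Laplace expansion along the column blocks $T_i$ gives
\begin{equation}\label{eq:laplace}
\Delta=\sum_{(J_i)}\pm\prod_{i\in I}\omega^{i\Sigma(J_i)}D_i(J_i).
\end{equation}
The sum is over the partitions $(J_i)_{i\in I}$ of $[h]$ with $|J_i|=h_i$, and $\Sigma(J)=\sum_{j\in J}j$. The factor $D_i(J)$ is the determinant of $(\beta^{bx})$, where $(i,x)$ runs over $T_i$, and $b$ runs over $\Z_a\setminus B$ and over the $b_j$ with $j\in J$. If $J_i$ is an interval, these values of $b$ are distinct because $h_i\leq r$. In that case $D_i(J_i)\neq0$ by Lemma~\ref{lem:cheb}.

By the box principle, there is an integer $1\leq\kappa<m$, and there are integers $z_i\equiv\kappa i\pmod m$, with $|z_i|\leq m/(2h^2)$ for all $i\in I$. The $z_i$ are distinct. Write $\omega=\zeta^\kappa$, where $\zeta$ has order $m$. Then~\eqref{eq:laplace} is the value at $\zeta$ of a Laurent polynomial over $\Z[\beta]$, whose exponents $\sum_iz_i\Sigma(J_i)$ lie in $(-m/4,m/4)$. By the rearrangement inequality, the largest exponent comes from exactly one partition, namely the partition into consecutive intervals ordered like the $z_i$. Its coefficient is non-zero. Since $\zeta$ has degree $m-1$ over $\Q(\beta)$, we conclude that $\Delta\neq0$.

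Translating a pattern in $\Z_m$ multiplies $\Delta$ by a root of unity. So, up to units, there are $O(m^{h-1})$ determinants $\Delta$. Let $\Pi\in\Z[\beta,\omega]$ be the product of these and of all the maximal minors of $(\beta^{bx})_{b\notin B,\,x\in\Z_a}$. Then $\Pi\neq0$. The conjugates of each factor are bounded, and the field $\Q(\beta,\omega)$ has degree $\varphi(n)=O(m)$. Hence the norm $N(\Pi)$ satisfies $\log|N(\Pi)|\leq C_1m^h$ for some constant $C_1\geq1$.

A prime $q\equiv1\pmod n$ splits in $\Z[\beta,\omega]$ into $\varphi(n)$ prime ideals with residue field $\F_q$. Modulo each of them, $\beta$ and $\omega$ keep their orders. If one of them does not divide $\Pi$, then reduction modulo that ideal makes $\cD$ an MDS code, and makes $\cC$ an MR code by~\eqref{eq:crit}. Otherwise, $q^{\varphi(n)}$ divides $N(\Pi)$.

Let $Y$ be large and put $X=2C_1(2Y)^h$. Suppose that $Y<m\leq2Y$ and that no prime $q\leq X$ works. Then $\varphi(n)\vartheta(X;n)\leq C_1m^h\leq X/2$, and so
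\[ \Big|\vartheta(X;n)-\frac X{\varphi(n)}\Big|\geq\frac X{2\varphi(n)}\geq\frac X{4aY}.\]
Since $h\geq3$, we have $n\leq2aY\leq X^{2/5}$. By Lemma~\ref{lem:bv}, only $O(Y/\log^2Y)$ primes $m\in(Y,2Y]$ can fail in this way. For all the others, some prime $q\leq X\leq2^{h+1}C_1m^h$ works.
\end{IEEEproof}

\subsection{Repair Sets of Composite Size}

The cyclic MR codes with $h=2$ in~\cite{CS} do not need $a$ to be prime. This changes as soon as $h=3$. The proof studies the action of the cyclic shift on the syndromes of words of weight two, which are also used in~\cite{FZ}.

\begin{theorem}\label{th:no}
Let $a=r+1$ be composite, with least prime factor $p_0$. If $2p_0-1\leq h\leq m$, then there is no cyclic $(ma,r,h,2,q)$-MR code for any $q$. In particular, there is none when $r\geq3$ is odd and $3\leq h\leq m$.
\end{theorem}

\begin{IEEEproof}
Suppose $\cC$ is such a code. Since $r,m\geq3$, its dimension is $k\geq m(r-1)\geq a$. A set of $a$ coordinates that is not one of the $S_i$ meets each $S_i$ in at most $r$ places, so it has rank $a$ by the MR property. Hence the cyclic shift permutes the $S_i$, and we may take $S_i=i+m\Z_n$. The local codes $\cC_i$ are then copies of one cyclic $[a,a-1]_q$ code, with generator polynomial $X-\gamma$, where $\gamma^a=1$.

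Let $A$ be $\gamma^{-1}$ times the shift by $m$ places, so that $A^a=1$. Let $\epsilon_i$ be the $i$th unit vector. Viewed inside $\F_q^n$, the code $\cC_i$ consists of the words $g(A)(A-1)\epsilon_i$, where $g$ is a polynomial. The map $A$ acts on the $h$-dimensional space $E=(\bigoplus_i\cC_i)/\cC$.

Put $b=a/p_0\geq2$ and $\Psi=1+A+\dots+A^{b-1}$. The $h$ words $\Psi(A-1)\epsilon_i=(A^b-1)\epsilon_i$, $i\in[h]$, have weight $2$ and lie in different repair sets. Their supports lie in a single pattern, so they are independent in $E$. Thus $\Psi$ maps $E$ onto itself, and is injective on $E$.

On the other hand, the word $c=(A-1)(1+A^b+\dots+A^{a-b})\epsilon_0\in\cC_0$ has weight $2p_0\leq h+1$. Its support lies in a pattern, so $c$ is non-zero in $E$. But $\Psi c=(A^a-1)\epsilon_0=0$, a contradiction.
\end{IEEEproof}

\begin{corollary}
Let $\delta=2$ and $h\geq r$. Cyclic $(n,r,h,2,q)$-MR codes of unbounded length exist if and only if $r+1$ is prime.
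\end{corollary}

\begin{IEEEproof}
If $r+1$ is prime, use Theorem~\ref{th:cyc2} and the example after it. Otherwise $2p_0-1\leq r\leq h$, and Theorem~\ref{th:no} gives $m<h$.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We showed that optimal LRCs with $r\mid k$, $k>r$, and $d>\delta$ have length $O(q^{\min\{r/2,\theta\}})$ for fixed $r$ and $\delta$, where $\theta=\log_2r$ in characteristic two. We also showed that cyclic MR codes exist with any number $h\geq3$ of global parities when the repair sets have prime size.

The true exponent is not determined here. In particular, for even $r\geq4$ and prime $q$, we improve Theorem~\ref{th:CS} only by a factor depending on $r$ and $\delta$. We do not know whether the exponent $r/2$ can be lowered in that case, or whether the exponent must grow with $r$ at all when $r\mid k$. For cyclic MR codes, we do not claim that the field sizes in Theorems~\ref{th:cyc2} and~\ref{th:cyc} are optimal. It also remains to decide which composite values of $r+\delta-1$ are possible when $\delta\geq3$.

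\end{document}
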